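\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\Ab}{\overline{A}}\newcommand{\Bb}{\overline{B}}
\newcommand{\Eb}{\overline{E}}\newcommand{\Db}{\overline{D}}
\newcommand{\Ob}{\overline{O}}\newcommand{\Lb}{\overline{L}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Allen's Modalities over Discrete Time:\\ a Complete Expressiveness Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halpern and Shoham's interval temporal logic ($\HS$) has twelve modalities, and thus 4095 non-empty fragments. Many fragments are equally expressive, because some modalities can be defined from others. These definabilities are completely known over the class of all linear orders and over the dense ones. Which of them hold when time is discrete? For the classes of finite and of discrete orders, Aceto et al.\ (2014) settled all modalities except \emph{overlaps} and its inverse, which they left open.

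In this paper, we classify the fragments of $\HS$ over finite orders, discrete orders, the natural numbers, and the integers. We first prove that eight of the modalities, including \emph{overlaps}, obey only four classical definabilities over \emph{every} class of linear orders of unbounded size. We then determine all the definabilities of the other four over $\N$ and $\Z$, where several new ones appear. There are exactly 1248 expressively different fragments over finite or discrete orders, 853 over $\N$, and 630 over $\Z$.
\end{abstract}

\section{Introduction}

\emph{Interval temporal logics} evaluate formulas on stretches of time. The reference formalism is \emph{Halpern and Shoham's logic} $\HS$~\cite{HS}, whose modalities $\dm A,\dm L,\dm B,\dm E,\dm D,\dm O$ and their inverses correspond to Allen's relations between intervals~\cite{Allen}. Since $\HS$ is undecidable over the usual time lines, research has concentrated on its \emph{fragments}, obtained by selecting a set of modalities. To know which logics these really are, one has to know which modalities are \emph{definable} from which others. The first equations of this kind go back to~\cite{HS,Venema}. The \emph{classification problem} asks for a complete list, and its answer depends on the class of linear orders.

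In~\cite{IJCAI}, Della Monica et al.\ solve the problem for the class of all linear orders, where 1347 different fragments remain. In~\cite{Acta}, Aceto et al.\ also solve it for dense orders, where 966 remain. Over finite and strongly discrete orders, Bresolin et al.\ classify the \emph{decidable} fragments~\cite{ECAI,GandALF}.

The work closest to ours is~\cite{JELIA}. There, Aceto et al.\ consider all fragments over the classes of finite and of discrete orders. In this setting formulas can count, which makes undefinability much harder to prove. They obtain complete lists of definabilities for ten modalities and leave $\dm O$ and $\dm\Ob$ open. Della Monica and Guiotto return to the classification problem in the conference abstract~\cite{DG}. We know only its opening part, which leaves open the possibility that it announces results on these two modalities over finite or discrete orders, so we claim no priority over it for that special case.

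Results for these two classes do not determine the definabilities over $\N$ or $\Z$. An equation can fail over the finite orders merely because of an order with three points, and still hold over an infinite time line. We are not aware of any classification over $\N$ or $\Z$, or of any result covering all infinite orders individually.

\paragraph{Our contribution.}
We call $B,E,D,O$ and their inverses the \emph{inner} modalities. Our first result (Theorem~\ref{th:inner}) is that their definabilities do not depend on the time line, provided that its size is unbounded. Each of $D,\Db,O,\Ob$ is the composition of two of $B,\Bb,E,\Eb$, and there is nothing else. The theorem applies to the class of finite orders and to every single infinite order. In particular, it answers the question of~\cite{JELIA}.

Our second result (Theorem~\ref{th:AL}) lists the fragments that define $A$ and $L$ over $\Z$, $\N$, and the reverse of $\N$. By symmetry, this also covers $\Ab$ and $\Lb$. Some of the definabilities are unexpected. Over $\Z$, for instance, $A$ is definable from $O$ and $\Ab$ alone, although these two cannot tell an interval of length 2 from a longer one in an unlabelled model. Table~\ref{tab:overview} summarizes the resulting classifications.

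\begin{table}[h]\centering
\begin{tabular}{lccccc}\hline
orders & all & dense & finite, discrete & $\N$ & $\Z$\\
fragments & 1347 & 966 & 1248 & 853 & 630\\
reference & \cite{IJCAI} & \cite{Acta} & \multicolumn{3}{c}{Theorem~\ref{th:count}}\\\hline
\end{tabular}
\caption{Number of expressively different non-empty fragments of $\HS$.}\label{tab:overview}
\end{table}

As in~\cite{IJCAI,Acta,JELIA}, undefinability is proved by bisimulations. Against formulas that count, one usually identifies distances above a threshold that depends on the formula, as in~\cite{JELIA} and, for model checking, in~\cite{BMMPS}. We use the same principle in a limit form. Through the first-order translation of $\HS$ we pass to orders in which large distances are infinite, and there we give exact bisimulations.

\paragraph{Structure of the paper.}
Section~\ref{sec:prel} fixes the notation and gives an example. Section~\ref{sec:inner} deals with the inner modalities, and Section~\ref{sec:AL} with $A$ and $L$ over $\Z$ and $\N$. Section~\ref{sec:count} compares and counts the fragments. Section~\ref{sec:concl} mentions some remaining problems.

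\section{Preliminaries}\label{sec:prel}

We write $\omega,\omega^*,\zeta$ for the order types of $\N=\{0,1,\dots\}$, $-\N=\{\dots,-1,0\}$, and $\Z$. The ordered sum of two orders is $U+V$, and $U\times V$ is ordered lexicographically. An order is \emph{discrete} if every non-maximal point has an immediate successor and every non-minimal point has an immediate predecessor. A class of orders is \emph{large} if for every $n$ it contains an order with at least $n$ points.

\subsection{The interval temporal logic $\HS$}

We use the \emph{strict} semantics, as do the classifications cited above. An \emph{interval} is a pair $[x,y]$ with $x<y$, and its \emph{interior} is the set of points strictly between $x$ and $y$. It is a \emph{unit} if its interior is empty. The interval $[u,v]$ is an \emph{$X$-successor} of $[x,y]$ under the following conditions:
\[
\begin{array}{lll}
A\text{ (meets)}:\ u=y, & B\text{ (begins)}:\ u=x,\ v<y, & D\text{ (during)}:\ x<u,\ v<y,\\
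L\text{ (later)}:\ u>y, & E\text{ (ends)}:\ x<u,\ v=y, & O\text{ (overlaps)}:\ x<u<y<v.
\end{array}
\]
The inverse of $X$ is $\overline X$. Formulas are built from proposition letters, Boolean connectives, and the twelve modalities $\dm X$, with $[X]=\neg\dm X\neg$. A \emph{model} is a linear order with an arbitrary set of intervals for each letter, and $\dm X\varphi$ holds on an interval if $\varphi$ holds on some $X$-successor. One letter $p$ will suffice. A model is then a first-order structure with two binary relations, and each formula translates into a first-order formula with two free variables.

\subsection{Definability and bisimulations}

A \emph{fragment} $F$ is a set of modalities. We say that $X$ is \emph{definable} in $F$ over a class $\cC$ if some $F$-formula is equivalent to $\dm Xp$ on all intervals of all models over $\cC$. By substitution, two fragments are equally expressive if and only if they define the same modalities. Reversing the order exchanges $A,L,O,B,\Bb$ with $\Ab,\Lb,\Ob,E,\Eb$, respectively, and fixes $D$ and $\Db$. We call this the \emph{mirror symmetry}.

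The following classical equations hold over all linear orders:
\begin{equation}\label{eq:classic}
\dm D=\dm B\dm E,\quad \dm\Db=\dm\Bb\dm\Eb,\quad \dm O=\dm E\dm\Bb,\quad \dm\Ob=\dm B\dm\Eb,\quad \dm L=\dm A\dm A.
\end{equation}
Over discrete orders, $A$ is definable from $\Bb$ and $E$~\cite{JELIA}:
\begin{equation}\label{eq:discrete}
\dm Ap\equiv\varphi\vee\dm E\varphi,\qquad \varphi=[E]\bot\wedge\dm\Bb\big([E][E]\bot\wedge\dm E(p\vee\dm\Bb p)\big).
\end{equation}

An \emph{$F$-bisimulation} on a model is an equivalence on its intervals such that equivalent intervals agree on $p$ and, for each $X\in F$, their $X$-successors meet the same classes. Equivalent intervals satisfy the same $F$-formulas.

We write $\equiv_q$ for agreement on first-order sentences of quantifier rank $q$. We use the Ehrenfeucht--Fra\"iss\'e game for $\equiv_q$, and the fact that $\omega+\omega^*$ is $\equiv_q$ to all sufficiently large finite orders~\cite{Libkin}.

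\subsection{An example: reaching the right endpoint}

Over $\Z$, the formula $\ell_2=\dm B\top\wedge[B][B]\bot$ says that $y-x=2$. A non-unit $[x,y]$ has exactly one $O$-successor of length 2, namely $[y-1,y+1]$. The $O$-successors of the latter are the non-units that start at $y$. Therefore
\[
\dm Ap\equiv\dm\Eb\dm O\big(\ell_2\wedge(\dm Op\vee\dm O(\ell_2\wedge\dm Bp))\big).
\]
Over $\N$, no formula of $\{O,B,\Eb\}$ defines $A$, because $[0,1]$ has no successors in this fragment. Thus definability may depend on the ends of the time line. We show next that this never happens for an inner modality.

\section{The inner modalities over arbitrary classes of orders}\label{sec:inner}

Consider an ordered sum $U+V$. We call an interval $[x,y]$ with $x\in U$ and $y\in V$ a \emph{cell}. The \emph{direction} from a cell $[x,y]$ to a cell $[u,v]$ is the pair of signs that compare $u$ with $x$ and $v$ with $y$. Between cells, the inner modalities are the eight compass directions (cf.~\cite{Venema}):
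\[
\begin{array}{cccccccc}
B&\Bb&E&\Eb&D&\Db&O&\Ob\\
(0,-)&(0,+)&(+,0)&(-,0)&(+,-)&(-,+)&(+,+)&(-,-)
\end{array}
\]
The first four are \emph{straight} and the others \emph{diagonal}. By (\ref{eq:classic}), a diagonal modality is the composition of its two \emph{adjacent} straight ones. We place $p$ on cells only, in a pattern that hides one direction from the others.

\subsection{Tables and their bisimulations}

Let $R$ be an order of type $\omega+\zeta+\omega^*$, whose elements we call \emph{rows}. Those in $\zeta$ are \emph{central}, and the others \emph{outer}. For $d\in\Z$, let $t_d$ be the automorphism of $R$ that shifts the central rows by $d$ and fixes the outer ones.

\begin{definition}[Table]
A \emph{table} is a linear order $W=W_\ell+W_c+W_r$ of \emph{columns}, where $W_c=\Z\times R$, with a map $f:W\to R$ satisfying the conditions below. The sets $\{j\}\times R$ are its \emph{blocks}.
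\begin{itemize}
\item[(T1)] $\Z$ acts on $W_\ell$ by order automorphisms $\tau_d$ such that $f(\tau_dx)=t_df(x)$, and $\tau_dx=x$ whenever $f(x)$ is outer.
\item[(T2)] $f(x)$ is outer for all $x\in W_r$.
\item[(T3)] If $i$ is outer, $f(j,i)$ is outer and independent of $j$. If $i$ is central, so is $f(j,i)$.
\item[(T4)] Every central row is a value of $f$ in arbitrarily early blocks.
\item[(T5)] In each block, the central values of $f$ are unbounded above in $\zeta$.
\end{itemize}
The table is \emph{two-sided} if the values in (T5) are also unbounded below in $\zeta$.
\end{definition}

To accommodate arbitrary time lines, we replace each column and each row by a whole linear order. A \emph{thickening} of a table is a pair
\[
\hat W=T_1+(W\times G)+T_2,\qquad \hat R=T_3+(R\times G')+T_4,
\]
where the $T_i$ are possibly empty orders and $G,G'$ are orders with distinguished points $g,g'$. The \emph{marked} pairs of $\hat W\times\hat R$ are those of the form $((x,g),(f(x),g'))$. We let $t_d$ act on the $R$-component of $\hat R$ and fix $T_3,T_4$. We extend $f$ to $\hat W$ by ignoring the $G$-component, with some fixed outer value on $T_1$ and $T_2$. The parts and blocks of $\hat W$ are inherited from $W$.

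Let $\Gamma$ be the group of automorphisms of $\hat W$ that fix $T_1$, $T_2$, and the $G$-component, and that act
\begin{itemize}
\item on $W_\ell$ as some $\tau_e$, on $W_r$ as the identity, and
\item on $W_c$ as $(j,i)\mapsto(j+n,t_{e_j}i)$, for arbitrary integers $n$ and $e_j$.
\end{itemize}
Conditions (T1)--(T4) give two facts.
\begin{itemize}
\item[(a)] If $u'\in\Gamma u$, then $f(u')=t_df(u)$ for some $d$.
\item[(b)] For all $u$ and $d$, some $u'\in\Gamma u$ satisfies $f(u')=t_df(u)$. If $u$ lies in a block, then $u'$ can be taken in an arbitrarily early block.
\end{itemize}
On $\hat W\times\hat R$ we define
\[
(x,y)\approx(x',y')\iff x'\in\Gamma x\text{ and, for some }d,\ \ y'=t_dy\text{ and }f(x')=t_df(x).
\]
This is an equivalence, and it preserves marks. We call the direction $(+,0)$ \emph{hidden}. If the table is not two-sided, we call $(+,-)$ hidden as well.

\begin{lemma}\label{lem:grid}
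Let $(x,y)\approx(x',y')$, and let $(u,v)$ lie in a non-hidden direction from $(x,y)$. Then some $(u',v')\approx(u,v)$ lies in the same direction from $(x',y')$.
\end{lemma}
\begin{proof}
Let $d$ witness $(x,y)\approx(x',y')$. Note that $t_dv$ compares with $y'$ as $v$ does with $y$.

\emph{Case 1: $u$ lies in no block.} Some $\gamma\in\Gamma$ maps $x$ to $x'$ and acts as $\tau_d$ on $W_\ell$. Indeed, if $x$ is not in the part $W_\ell$, the action on $W_\ell$ can be chosen freely. If it is, then (T1) gives $x'=\tau_dx$, whether $f(x)$ is central or outer. By (T1) and (T2), $f(\gamma u)=t_df(u)$. Take $(\gamma u,t_dv)$.

\emph{Case 2: $u$ lies in a block and $u\le x$.} If $u=x$, take $(x',t_dv)$. If $u<x$, then all sufficiently early blocks lie below $x'$, because $\Gamma$ preserves the parts of $\hat W$. Choose $u'$ in such a block by (b), and take $(u',t_dv)$.

\emph{Case 3: $u$ lies in a block and $u>x$.} Fix a block that lies above $x'$. If $f(u)$ is outer, let $u'$ be the copy of $u$ in this block and take $(u',t_dv)$. Otherwise, suppose first that $v>y$. By (T5), the block contains some $u'\in\Gamma u$ with $f(u')=t_ef(u)$ and $e\ge d$. Then $t_ev\ge t_dv>y'$, and we take $(u',t_ev)$. If $v<y$, the table is two-sided and we argue in the same way with $e\le d$. The direction with $v=y$ is hidden.
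\end{proof}

Now let $(U,V)$ be $(\hat W,\hat R)$ or $(\hat R,\hat W)$, where either order may also be reversed. We call these eight choices \emph{placements}. A placement yields a model on $U+V$ in which $p$ holds exactly on the marked cells, and it turns the hidden directions into \emph{hidden modalities}.

\begin{lemma}\label{lem:extend}
For every placement, $\approx$ extends to a bisimulation for all the non-hidden modalities of $\HS$.
\end{lemma}
\begin{proof}
Let two intervals inside $\hat W$ be equivalent if they are in the same $\Gamma$-orbit. Let two intervals inside $\hat R$ be equivalent if some $t_d$ maps one to the other. None of these intervals satisfies $p$. The Allen relation between two intervals depends only on how their endpoints compare within $\hat W$ and within $\hat R$. Hence moves can be answered as follows.

A move between cells is answered by Lemma~\ref{lem:grid}. For a move from a cell $(x,y)$ to an interval inside $\hat W$, apply any $\gamma$ with $\gamma x=x'$. For a move to an interval inside $\hat R$, apply $t_d$.

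Next, let $I$ lie inside $\hat W$, and let $\gamma I$ be the equivalent interval. A move inside $\hat W$ is answered by applying $\gamma$, and a move to an interval inside $\hat R$ by that same interval. A move to a cell $(u,v)$ is answered by $(\gamma u,t_dv)$, with $d$ given by (a). For $I$ inside $\hat R$ and $t_dI$ the argument is symmetric, and a cell $(u,v)$ is answered by $(u',t_dv)$, with $u'$ given by (b).
\end{proof}

\subsection{Two tables}

Let $K=\omega+\omega^*$, so that $K+K$ has type $\omega+\zeta+\omega^*$. In both tables, $W$ is a sum of \emph{lists} of rows indexed by $j\in K+K$. A column is an entry of a list, and $f$ returns the row written there. The lists indexed by $\omega$, $\zeta$, and $\omega^*$ form $W_\ell$, $W_c$, and $W_r$, respectively.

\paragraph{The diagonal table.} Let $R=K+K$. List $j$ contains the rows $r\ge j$ in decreasing order, followed by the same rows in increasing order.

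For $j\in\zeta$, the list has type $\omega+\omega^*+\omega+\omega^*=\omega+\zeta+\omega^*$, so it is a block. Its turning point lies in the middle $\zeta$, and its outer positions hold the topmost rows. This gives (T3). A central row $r$ occurs in all the blocks $j\le r$, which gives (T4) and (T5). The lists with $j\in\omega^*$ contain only outer rows, so (T2) holds. The lists with $j\in\omega$ contain all the central rows, and $\tau_d$ applies $t_d$ within each half of each of them, so (T1) holds.

\paragraph{The straight table.} Let $R$ be the reverse of $K$ followed by $K$, with rows $-k$ and $+k$ for $k\in K$ (so $-0<+0$ are distinct). Its central rows are those with $k\in\omega$. If $j$ is in the first copy of $K$, list $j$ contains all the rows in increasing order. If $j$ is the element $k$ of the second copy, it contains the rows $\pm h$ with $h\ge k$, again in increasing order.

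A list with $j\in\zeta$ is $R$ minus a finite, possibly empty, set of central rows. All the lists in $W_\ell$ and all the early blocks are complete copies of $R$, and $W_r$ contains only outer rows. Hence (T1)--(T5) hold, and the table is two-sided.

\begin{lemma}\label{lem:witness}
In every thickening of the diagonal (resp., straight) table, there are two $\approx$-equivalent pairs of which exactly one has a marked pair in direction $(+,-)$ (resp., $(+,0)$).
\end{lemma}
\begin{proof}
If $x$ comes from the first column of a block, then $f(x)$ is outer. Hence $(x,(r,g'))\approx(x,(r',g'))$ for all central rows $r,r'$. In the diagonal table, take any block $j$, with $r=j+1$ and $r'=j$. The row $j$ occurs after $x$, and no smaller row does. In the straight table, take the block indexed by the element $1$ of the second copy of $K$, with $r=+1$ and $r'=+0$. The former occurs after $x$, and the latter does not.
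\end{proof}

\subsection{From tables to a given class of orders}

A model $S$ is \emph{pseudo-finite} if for every $q$ it is $\equiv_q$ to a finite model. Given orders $T,T'$ and an order $G$ with least element $g$, we regard $T+(S\times G)+T'$ as a model. In it, $p$ holds exactly on the intervals $[(s,g),(s',g)]$ such that $p$ holds on $[s,s']$ in $S$.

\begin{lemma}\label{lem:transfer}
Let $S$ be pseudo-finite and $\cC$ be large. If a first-order sentence holds in all models over $\cC$, then it holds in $T+(S\times G)+T'$ for some $T$, $G$, and $T'$.
\end{lemma}
\begin{proof}
Let $q$ be the rank of the sentence, and let $S_0\equiv_qS$ be finite, with $n$ points. There are finitely many $\equiv_q$-classes of orders with a named least element. By Ramsey's theorem, some order in $\cC$ has points $a_0<\dots<a_n$ such that the segments $\{z:a_i\le z<a_{i+1}\}$ are all in the same class. Let $G$ be the first segment, $T$ the part below $a_0$, and $T'$ the part from $a_n$ on. Copy the labelling of $S_0$ to the points $a_0,\dots,a_{n-1}$.

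The resulting model satisfies the sentence. It is $\equiv_q$ to $T+(S_0\times G)+T'$, by playing the game separately in each segment. The latter is $\equiv_q$ to $T+(S\times G)+T'$, by playing the game for $S_0\equiv_qS$ on the first component and copying everything else.
\end{proof}

\begin{theorem}\label{th:inner}
Let $\cC$ be a large class of linear orders and $F$ be a fragment. Over $\cC$, a straight modality is definable in $F$ if and only if it belongs to $F$. A diagonal modality is definable in $F$ if and only if it belongs to $F$ or both its adjacent straight modalities do.
\end{theorem}
\begin{proof}
Sufficiency follows from (\ref{eq:classic}). For necessity, suppose that $\psi$ defines $X$ over $\cC$, but uses neither $X$ nor, if $X$ is diagonal, a certain adjacent modality $Y$.

The eight placements realize the eight symmetries of the square. If $X$ is straight, we can thus place the straight table so that $(+,0)$ becomes $X$. If $X$ is diagonal, we can place the diagonal table so that $(+,-)$ becomes $X$ and $(+,0)$ becomes $Y$. In both cases $\psi$ uses no hidden modality. Let $S$ be the model obtained from this placement without thickening.

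The construction of $S$ makes sense with any linear order in place of $K$. Its points are tuples of at most two elements of $K$, with a tag from a fixed finite set. The order and the labelling depend only on the tags and on comparisons between entries. So replacing $K$ by a finite order that is $\equiv_{2q}$ to it gives a finite model that is $\equiv_q$ to $S$. Hence $S$ is pseudo-finite.

By Lemma~\ref{lem:transfer}, $\dm Xp\leftrightarrow\psi$ holds everywhere in some $T+(S\times G)+T'$. This model is the same placement of a thickening of the table, by $G$ or its reverse. By Lemmas~\ref{lem:extend} and~\ref{lem:witness}, two of its cells agree on $\psi$ and disagree on $\dm Xp$, a contradiction.
\end{proof}

\section{A characterization of the fragments defining $A$ and $L$}\label{sec:AL}

In this section we work over $\Z$, $\N$, and $-\N$. By the mirror symmetry, the results for $A$ and $L$ over $-\N$ are those for $\Ab$ and $\Lb$ over $\N$.

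\begin{table}[h]\centering
\begin{tabular}{lll}\hline
orders & obstructions for $A$ & obstructions for $L$\\\hline
all three & $\cA_1=\HS\setminus\{A,E,O\}$ & $\cL_1=\HS\setminus\{A,L,E,D,O\}$\\
& $\cA_2=\HS\setminus\{A,\Bb,O\}$ & $\cL_2=\HS\setminus\{A,L,\Bb,\Db,O\}$\\
& $\cA_3=\HS\setminus\{A,\Ab,\Bb,\Eb,\Db\}$ & $\cL_3=\{B,E,D,O,\Ob\}$\\
& $\cA_4=\HS\setminus\{A,\Ab,B,E,D\}$ & $\cL_4=\{\Bb,\Eb,\Db,O,\Ob,\Lb\}$\\
& & $\cL_5=\{E,\Eb,\Db,\Ob,\Ab,\Lb\}$\\
& & $\cL_6=\{D,\Db,\Ob,\Ab,\Lb\}$\\\hline
$\N$ only & $\cA_5=\HS\setminus\{A,L,\Bb\}$ & $\cA_5$\\
& $\cA_6=\{E,\Eb,\Db,O,L\}$ & \\\hline
$-\N$ only & $\cA_7=\HS\setminus\{A,L,E\}$ & $\cA_7$\\
& $\cA_8=\{B,\Bb,D,O,L\}$ & \\
& $\cA_9=\{D,O,\Ab,L,\Lb\}$ & \\\hline
\end{tabular}
\caption{Obstructions to the definability of $A$ and $L$.}\label{tab:obs}
\end{table}

We say that $F$ \emph{avoids} an obstruction if it is not contained in it.

\begin{theorem}\label{th:AL}
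Over each of $\Z$, $\N$, and $-\N$, the modality $A$ (resp., $L$) is definable in $F$ if and only if $F$ avoids all the obstructions listed for it in Table~\ref{tab:obs}.
\end{theorem}

Subsections~\ref{sub:A} and~\ref{sub:L} give the definitions, and Subsection~\ref{sub:neg} proves that no obstruction admits one.

\subsection{Defining $A$}\label{sub:A}

Let $F$ avoid $\cA_1,\dots,\cA_4$. We may assume that $A\notin F$ and, by (\ref{eq:discrete}), that $\{\Bb,E\}\not\subseteq F$. Then
\begin{equation}\label{eq:cond}
O\in F,\qquad F\text{ meets }\{B,E,D,\Ab\},\qquad F\text{ meets }\{\Bb,\Eb,\Db,\Ab\}.
\end{equation}
Over $\Z$, the next two lemmas cover all such fragments.

\begin{lemma}\label{lem:count}
Over $\Z$, if $F$ contains $O$ and one of $B,E,D$, then some $F$-formula $\alpha$ is equivalent to $\dm Ap$ on non-units. If $F$ also contains one of $\Bb,\Eb,\Db$, then it defines $A$.
\end{lemma}
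\begin{proof}
Lengths can be tested in $F$. Each of $\dm B^n\top$ and $\dm E^n\top$ says that the length exceeds $n$. The formulas $\dm D^n\top$ and $\dm D^n\dm O\top$ say that it exceeds $2n$ and $2n+1$, respectively. We write $\dm X_n$ for $\dm X$ restricted to successors of length $n$.

We also use \emph{cancellation}. Suppose that a sequence of modalities $\Diamond$, with dual $\Box$, reaches exactly two intervals, and that $\beta$ expresses the truth of $\varphi$ on the second. Then $\Box\varphi\vee(\Diamond\varphi\wedge\neg\beta)$ expresses its truth on the first.

Let $[x,y]$ be a non-unit, so that $\dm O_2$ leads exactly to $[y-1,y+1]$. Let $q_t$ be the truth value of $p$ on $[t,t+1]$. We put $\alpha=\dm O_2\dm Op\vee\kappa$, where $\kappa$ expresses $q_y$. With $E$, take $\kappa=\dm O_2\dm Ep$. With $B$, take $\kappa=\dm O_2\dm O_2\dm Bp$.

With $D$, let $I_t=[t-1,t+2]$, on which $\dm Dp$ has the value $q_t$. If $[x,y]$ has length 2, then $\dm O_3\dm Dp$ expresses $q_y$. Otherwise, $\dm O_3$ reaches exactly $I_{y-1}$ and $I_y$. The values $q_{y+1}$ and $q_{y+2}$ are expressed by $\dm O_2\dm O_3\dm Dp$ and $\dm O_2\dm O_2\dm O_3\dm Dp$. The formula $\mu=\dm O_3\dm Dp\wedge\dm O_3\neg\dm Dp$ holds on $I_t$ if and only if $q_{t+1}\ne q_{t+2}$. So its value on $I_y$ is expressible, and cancellation gives its value on $I_{y-1}$. This tells whether $q_y\neq q_{y+1}$, and hence determines $q_y$.

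On a unit $[y-1,y]$, we use the following formulas, the case of $\Bb$ and $E$ being (\ref{eq:discrete}):
\[
\begin{array}{ll@{\qquad}ll}
\Eb: & \dm\Eb\alpha, & \Db,B: & \dm\Db_3\dm B_2\alpha,\\
\Bb,B: & \dm\Bb_2(\dm Op\vee\dm O_2\dm Bp), & \Db,E: & \dm\Db_3\dm E_2(\dm Op\vee\dm Ep),\\
\Bb,D: & \dm\Bb_2\dm Op\vee\dm\Bb_3\dm Dp.
\end{array}
\]
With $\Db$ and $D$, the sequence $\dm\Db_4\dm D_2$ reaches exactly $[y-2,y]$ and $[y-1,y+1]$. The value of $\alpha$ on the second is expressed by $\dm\Db_3\alpha$, and cancellation gives its value on the first.
\end{proof}

The fragment $\{O,\Ab\}$ cannot test for length 2 directly. It can do so, however, at the points where a definable property changes its value, and this is enough.

\begin{lemma}\label{lem:OA}
Over $\Z$, $A$ is definable in $\{O,\Ab\}$.
\end{lemma}
\begin{proof}
The formula $[O]\bot$ identifies the units. Say that $\varphi$ \emph{denotes} $Q\subseteq\Z$ if it holds exactly on the intervals with left endpoint in $Q$. Then $\varphi^-=\dm\Ab([O]\bot\wedge\varphi)$ denotes $Q+1$, and $\dm O\varphi$ says that the interior meets $Q$. We define
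\begin{align*}
\mathit{end}(\varphi)&=\dm O(\dm O\top\wedge[O]\varphi),\\
\mathit{rise}(\varphi)&=\dm O\Big([O]\neg\varphi\wedge\mathit{end}(\varphi)\wedge[O]\big(\dm O\neg\varphi\to\dm O(\neg\varphi\wedge\varphi^-)\big)\Big).
\end{align*}
Let $[x,y]$ be a non-unit. The interior of each of its $O$-successors contains $y$, and that of $[y-1,y+1]$ is $\{y\}$. So $\mathit{end}(\varphi)$ says that $y\in Q$.

We claim that $\mathit{rise}(\varphi)$ says that $y\notin Q$ and $y+1\in Q$. Call $t$ a \emph{fall} if $t\notin Q$ and $t-1\in Q$. If $y\notin Q$ and $y+1\in Q$, then $[y-1,y+1]$ is a witness. Indeed, the interior of each of its $O$-successors starts in $Q$, so its first point outside $Q$, if there is one, is a fall. Conversely, let $[u,v]$ be a witness. Then $v\in Q$ and the interior of $[u,v]$ is disjoint from $Q$. If $v-u\ge3$, then $[v-2,v+1]$ is an $O$-successor of $[u,v]$. Its interior contains $v-1\notin Q$ and no fall, which is impossible. So $[u,v]=[y-1,y+1]$, and the claim follows.

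Thus $\mathit{next}(\varphi)=\mathit{rise}(\varphi)\vee(\mathit{end}(\varphi)\wedge\neg\mathit{rise}(\neg\varphi))$ says on non-units that $y+1\in Q$. It follows that $\varphi^+=\dm\Ab(\dm O\top\wedge\mathit{next}(\varphi))$ denotes $Q-1$. Finally, let
\[
\chi=\dm\Ab([O]\bot\wedge p)\vee[\Ab](\dm O\top\to\dm Op).
\]
It denotes the set of points $x$ such that some $p$-interval starts at $x-1$. The first disjunct covers $[x-1,x]$. For the second, a longer interval starting at $x-1$ is an $O$-successor of every non-unit ending at $x$, and $[x-2,x]$ has no other $O$-successors. Hence $\dm Ap$ is equivalent to $\mathit{next}(\chi)$ on non-units and to $\chi^{++}$ on units.
\end{proof}

Over $\N$ and $-\N$, these formulas can fail only near the end of the order. We repair them by addressing the relevant intervals through their absolute position.

\begin{lemma}\label{lem:AN}
Over $\N$, if $F$ avoids $\cA_1,\dots,\cA_6$, then it defines $A$.
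\end{lemma}
\begin{proof}
Assume (\ref{eq:cond}). If $F$ contains $\Bb$ and one of $B,D$, the formula of Lemma~\ref{lem:count} never moves a left endpoint to the left, so it is correct over $\N$. Otherwise, $F$ contains some $X\in\{\Eb,\Db,\Ab\}$, and $\Bb\in F$ implies $\Ab\in F$.

The formulas of Lemmas~\ref{lem:count} and~\ref{lem:OA} remain correct on all non-units and on the units $[x,x+1]$ with $x\ge2$. Indeed, the unit cases of Lemma~\ref{lem:count} need no point below $x-2$. In Lemma~\ref{lem:OA}, the arguments for $\mathit{end}$ and $\mathit{rise}$ are unchanged, while $\chi$ and $\varphi^+$ are correct at all points $x\ge2$.

It remains to treat $[0,1]$ and $[1,2]$. The formula $\dm X^n\top$ says that the left endpoint is at least $n$. So we can recognize these two units, as well as the intervals that start at 1 or at 2. It is therefore enough to find a sequence of modalities that leads from both units to all the intervals with positive left endpoint.

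Since $F$ avoids $\cA_5$, one of $\dm L$ and $\dm\Bb\dm O$ is available, and it reaches intervals with arbitrarily large left endpoint. If $\Lb\in F$ or $\Ab\in F$, we continue with $\dm\Lb$ or $\dm\Ab\dm\Ab$. Otherwise $\Bb\notin F$, so $L\in F$ and $X\in\{\Eb,\Db\}$. Then $\dm L\dm X$ reaches $[u,v]$ for every $u$ and all large $v$. If $B\in F$ or $D\in F$, we continue with that modality. If not, then $E\in F$ by (\ref{eq:cond}), and $\Ob\in F$ because $F$ avoids $\cA_6$. We continue with $\dm\Ob\dm E$.
\end{proof}

\begin{lemma}\label{lem:AminusN}
Over $-\N$, if $F$ avoids $\cA_1,\dots,\cA_4,\cA_7,\cA_8,\cA_9$, then it defines $A$.
\end{lemma}
\begin{proof}
Assume (\ref{eq:cond}), and suppose first that $E\in F$. We test lengths with $E$. The formula $\alpha=\dm O_2(\dm Op\vee\dm Ep)$ is correct on all non-units, and the unit formulas for $\Eb$ and for $\Db,E$ remain correct. With $\Ab$, we use $\dm\Ab_2\dm O_2\alpha$ on units.

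Now let $E\notin F$, so that $L\in F$. The formulas of Lemmas~\ref{lem:count} and~\ref{lem:OA} are correct on $[x,y]$ when $y\le-5$. In Lemma~\ref{lem:count}, the intervals of prescribed length end by $y+5$, and the only length test that goes wrong is the unused one for length 2 on $[-2,0]$. In Lemma~\ref{lem:OA}, $\mathit{end}$ is correct for $y\le-2$ and false elsewhere. So a witness for $\mathit{rise}$ ends by $-2$, and $\mathit{rise}$ is correct for $y\le-3$. Hence $\varphi^+$ is correct at the points $x\le-3$, while $\chi$ and $\varphi^-$ are correct everywhere.

For the other intervals, we first observe that $F$ can express $y\le-n$ for each $n\ge1$. Any of $\dm\Bb^n\top$, $\dm\Db^n\top$, and $\dm\Eb\dm O^n\top$ does so. If none is available, then $\Ab\in F$. As $F$ avoids $\cA_9$, it then contains $B$ or $\Ob$, so it recognizes the units. We use $\dm O^n\top$ on non-units and $\dm\Ab\dm O^{n+1}\top$ on units.

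Next, from any interval with $y<0$ we can reach intervals with arbitrarily small right endpoint. This is done by $\dm\Lb$ or $\dm\Ab\dm\Ab$, if one of them is available. Otherwise $F$ contains some $Y\in\{B,D\}$. By (\ref{eq:cond}) and since $F$ avoids $\cA_8$, one of $\dm\Eb\dm Y$, $\dm\Db\dm Y$, and $\dm\Bb\dm\Ob\dm Y$ is available, and it does the job. Appending $\dm L$ gives a sequence $\Diamond$ that reaches all intervals.

For $y=0$, $\dm Ap$ is false. For $y=-n$ with $1\le n\le4$, let $e_m$ say that the right endpoint is $-m$. If $\Ab\in F$, we use $\Diamond(\dm\Ab e_n\wedge p)$. Otherwise, lengths can be tested with $B$ or $D$. We use $\Diamond(e_2\wedge\dm Lp)$ for $n=1$. For $n\ge2$ we use $\Diamond(e_{n-1}\wedge\varphi)$, where $\varphi$ says that either the length is 1 and $p$ holds, or the length is 2 and $\dm Op$ holds.
\end{proof}

\subsection{Defining $L$}\label{sub:L}

Let $s\in\Z\cup\{\pm\infty\}$ be the supremum of the left endpoints of the $p$-intervals. Then $\dm Lp$ holds on $[x,y]$ if and only if $y<s$.

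\begin{lemma}\label{lem:Lformulas}
Over $\Z$, $L$ is definable from each of the following sets:
(i) $\Bb$ and $D$;
(ii) $O$, $\Lb$, and one of $B,E,D$;
(iii) $D$, $\Db$, and one of $B,E,\Eb$.
\end{lemma}
\begin{proof}
(i) We adapt an equation for dense orders from~\cite{Acta}. The formula $\varphi=\dm\Bb\dm D(p\vee\dm\Bb p)$ says that the left endpoint is below $s$. So $[D]\varphi$ holds on $[x,v]$, for $v\geq x+3$, if and only if $v-2<s$. Hence $\dm Lp\equiv\dm\Bb\dm\Bb[D]\varphi$.

(ii) On a non-unit with right endpoint $t$, the formula $\dm O^n\alpha$, for $n\geq1$, says that $s\ge t+n$. So we use $\dm O\alpha$ on non-units. On a unit $[y-1,y]$ we use $[\Lb](\text{non-unit}\to\dm O^3\alpha)$, since $\Lb$ reaches exactly the right endpoints $t\le y-2$.

(iii) Let $\nu(u)$ be the least right endpoint of a $p$-interval that starts after $u$, or $\infty$ if there is none. The function $\nu$ is non-decreasing, and it is finite exactly for $u<s$. The formula $\varepsilon=[D]\neg p$ holds on $[u,v]$ if and only if $v\le\nu(u)$. Let $\theta$ be one of
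\[
\neg\varepsilon\wedge[B]\varepsilon,\qquad \varepsilon\wedge\dm Ep,\qquad \dm\Eb\varepsilon\wedge[\Db]\neg\varepsilon.
\]
These hold exactly on the intervals $[u,\nu(u)+1]$, $[u,\nu(u)]$, and $[u+1,\nu(u)]$ with $u<s$, respectively. Put $\beta=\varepsilon\wedge\dm D\dm D[\Db]\neg\theta$.

If $u<s$, then $\beta$ fails on every $[u,v]$. Indeed, if $v\le\nu(u)$, every interval reached by $\dm D\dm D$ is a $D$-successor of the $\theta$-interval associated with $u$. If $u\ge s$, then the right endpoints of the $\theta$-intervals are bounded above, and $\beta$ holds on $[u,v]$ for all large $v$. Therefore $[\Db]\neg\beta$ holds on $[x,y]$ if and only if $x\le s$. It follows that $\dm\Db^3[D][\Db]\neg\beta$ holds if and only if $v-2\le s$ for some $v\ge y+3$, that is, $y<s$.
\end{proof}

\begin{lemma}
Over each of $\Z$, $\N$, and $-\N$, a fragment that avoids the obstructions for $L$ defines $L$.
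\end{lemma}
\begin{proof}
Assume $A,L\notin F$, and recall that it suffices to define $A$.

\emph{Over $\Z$.} Let $O\in F$. As $F$ avoids $\cL_4$ and $\cL_3$, it meets both $\{B,E,D,\Ab\}$ and $\{\Bb,\Eb,\Db,\Ab,\Lb\}$. So either (\ref{eq:cond}) holds or (ii) applies. Now let $O\notin F$. As $F$ avoids $\cL_1$ and $\cL_2$, it meets both $\{E,D\}$ and $\{\Bb,\Db\}$. If $\Bb\in F$, then (\ref{eq:discrete}) or (i) applies. Otherwise $\Db\in F$. If $D\in F$, then (iii) applies because $F$ avoids $\cL_6$. If $D\notin F$, then $E\in F$, and $B\in F$ because $F$ avoids $\cL_5$. So $D$ is definable and (iii) applies again.

\emph{Over $\N$.} Here $\Bb\in F$. The case analysis above leaves (\ref{eq:cond}), where Lemma~\ref{lem:AN} applies, and the formulas (\ref{eq:discrete}) and (i), which never move a left endpoint to the left.

\emph{Over $-\N$.} Here $E\in F$. In case (\ref{eq:cond}), Lemma~\ref{lem:AminusN} applies. If $\Bb\in F$, we use (\ref{eq:discrete}). The formula (ii), with $E$, remains correct. Only the case of $D,\Db,E$ is left. Let $\lambda=[\Db]\bot$, which says that the right endpoint is 0. On an interval $[x,y]$ with $y<0$, the formula $\varphi=[\Db](\lambda\to\dm Dp\vee\dm Ep)$ says that $x\le s$. Then
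\[
\dm Lp\equiv\dm\Db\dm\Db(\neg\lambda\wedge[E]\varphi)\ \vee\ \dm\Db\dm\Db\dm E(\lambda\wedge[E]\bot\wedge p).
\]
The first disjunct says that $y\le-3$ and $y<s$, and the second that $y\le-2$ and $s=-1$.
\end{proof}

\subsection{Undefinability in the obstructions}\label{sub:neg}

For several obstructions, it is enough to look at which intervals can be reached.
\begin{itemize}
\item In $\cL_1$ the left endpoint never increases, and in $\cL_2$ the right endpoint never does. In $\cL_3$ a unit has no successors. So none of them can reach an $L$-successor of a unit.
\item Over $\N$, the interval $[0,1]$ has no successors in $\cA_5$. In $\cA_6$ it reaches only intervals that end at 3 or later, and thus not $[1,2]$.
\item Over $-\N$, the interval $[-1,0]$ is not a successor of any interval in $\cA_7$. In $\cA_8$, the interval $[-2,-1]$ reaches only itself and $[-2,0]$. In $\cA_9$, the intervals $[-2,-1]$ and $[-2,0]$ have the same successors. They disagree on $\dm Ap$ when $p$ holds only on $[-1,0]$.
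\end{itemize}

For the other seven we use infinite distances. By Presburger's theorem, the lexicographically ordered groups $\mathbb H=\Q\times\Q\times\Z$ and $\mathbb G=\{0\}\times\Q\times\Z$ are elementarily equivalent to $(\Z,+,<)$; see~\cite[Section~3.1]{Marker}. We identify $\Z$ with $\{0\}\times\{0\}\times\Z$ and call its elements \emph{finite}. An element is \emph{even} if its last coordinate is. The \emph{type} of an element is the element itself if it is finite, and $+\infty$ or $-\infty$ otherwise.

Fix a positive infinite $M\in\mathbb G$ and some $\Omega\in\mathbb H$ above $\mathbb G$. We replace $\Z$, $\N$, and $-\N$ by $\mathbb G$, $\{t\in\mathbb H:t\ge-\Omega\}$, and $\{t\in\mathbb H:t\le\Omega\}$, respectively. An equation valid over the original order holds in the new one whenever the labelling is first-order definable from $+$, $<$, and $M$. Indeed, its truth for all values of $M$ and $\Omega$ is a first-order sentence that holds in $\Z$. So it suffices to give bisimulations on such labellings.

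We call $\mathbb G$ the \emph{core}, and the other points \emph{remote}. A core interval is one with both endpoints in the core. The \emph{shape} of an interval is obtained by replacing each core endpoint by a star. Automorphisms of the core are extended by the identity. As the core is convex and has no first or last point, we have:
\begin{itemize}
\item[($*$)] The shapes of the $X$-successors of an interval that have a remote endpoint depend only on its own shape and, for $X\in\{O,\Ob\}$, on whether it is a unit.
\end{itemize}

\begin{lemma}
Over the three orders, $A$ is not definable in any of $\cA_1,\dots,\cA_4$.
\end{lemma}
\begin{proof}
In each of the four labellings below, $\dm Ap$ holds on a core interval $[x,y]$ if and only if $y$ is even. Each bisimulation relates two core intervals whose right endpoints have different parities.

\emph{$\cA_1$.} Let $p$ hold on the units with even left endpoint. Classify an interval by its shape, the type of its length, and the parity of its left endpoint. The parity-preserving order automorphisms of the core preserve the model and the classes. Up to such an automorphism, two intervals of the same class are equal, or they are $[x,y]$ and $[x,y+1]$ with $y$ in the core and $y-x$ infinite.

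We list the successors of one of these two that are not successors of the other.
\begin{itemize}
\item Those through $B,\Bb,\Eb,\Db,\Ob$ have infinite length and end at $y$ or $y+1$. Moving the right endpoint by one step gives a successor of the other interval in the same class.
\item Those through $D$ have the form $[u,y]$. They are matched by $[u,y-1]$ if their length is infinite, and by $[u-2,y-2]$ otherwise.
\item Those through $L$ have the form $[y+1,v]$. They are matched by $[y+3,v+2]$ if $v$ is in the core, and by $[y+3,v]$ otherwise.
\end{itemize}
The successors through $\Ab$ and $\Lb$ coincide.

\emph{$\cA_2$.} Let $p$ hold on $[u,v]$ when $u$ is even and $v\ge0$. Call a point \emph{low} if its type is $-\infty$, and \emph{early} if it is also in the core. Let $\Delta$ be the group of order automorphisms that move only early points. It acts transitively on them. Relate $I=[x,y]$ to $\gamma I$, for $\gamma\in\Delta$, provided that $y$ is low or $x$ and $\gamma x$ have the same parity. This equivalence preserves $p$, and it relates any two early units.

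A successor $[u,v]$ of $I$ is matched by $[\gamma u,\gamma v]$, unless $u$ is early, $v$ is not low, and $\gamma$ changes the parity of $u$. In that case $u\ne y$, since $A$ is excluded. Also $u\ne x$: if $y$ is low this would be a $\Bb$-move, and otherwise $\gamma$ preserves the parity of $x$. If $x<u<y$, then $y$ is not low, since $O$ is excluded. Hence we can replace $\gamma u$ by $\gamma u-1$ if $u<x$, and by $\gamma u+1$ if $u>x$. This corrects the parity and keeps the Allen relation.

\emph{$\cA_3$.} Let $p$ hold on $[u,u+2]$ for even $u$. Relate two intervals if an even translation of the core maps one to the other, and also relate any two core units. The translations are automorphisms of the model. A core unit has only $L$- and $\Lb$-successors, and the classes they meet do not depend on the unit.

\emph{$\cA_4$.} Let $p$ hold on the units with even left endpoint. Classify an interval by its shape, its label, and whether it is a unit. Successors with a remote endpoint are handled by ($*$), since their shape determines their class. The core successors through $\Bb,\Eb,\Db,O,\Ob$ are non-units, and their existence depends only on the class of the interval. Those through $L$ or $\Lb$ meet either none or all of the three core classes, depending only on the shape.
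\end{proof}

\begin{lemma}
Over the three orders, $L$ is not definable in any of $\cL_4,\cL_5,\cL_6$.
\end{lemma}
\begin{proof}
\emph{$\cL_4$.} Let $p$ hold on the units with even negative left endpoint, and use the classes given for $\cA_4$. The argument for every modality of $\cL_4$ is unchanged. All core non-units are equivalent, but $\dm Lp$ holds on $[-9,-7]$ and fails on $[0,2]$.

\emph{$\cL_5$.} Let $p$ hold on the intervals $[\sigma(v),v]$, where $\sigma(v)=-|v|-M$. Note that $v$ is in the core if and only if $\sigma(v)$ is. Classify a core interval $[u,v]$ by the types of $v-u$ and $u-\sigma(v)$, and any other interval by its shape. By ($*$), we only need to examine core successors.

For each core point $v$, as $u$ increases through the core up to $v-1$, the classes of $[u,v]$ appear in the same order:
\[
(+\infty,-\infty),\quad\dots,(+\infty,-1),(+\infty,0),(+\infty,1),\dots,\quad(+\infty,+\infty),\quad\dots,(2,+\infty),(1,+\infty).
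\]
The two classes with no finite entry occupy segments without endpoints, and each other class occurs once. This settles $E$ and $\Eb$. If the left endpoint $x$ of an interval is in the core, then $\Ab$ and $\Lb$ reach all the core classes. If moreover the interval is not a unit, then $\Ob$ reaches all of them except the units, through the intervals that end at $x+1$.

From a core interval $[x,y]$, the modality $\Db$ reaches exactly the finite lengths that are at least $y-x+2$. It also reaches all the classes of infinite length: take $v$ infinitely above $y$ with $\sigma(v)$ infinitely below $x$. So we have a bisimulation. All core units are equivalent, but $\dm Lp$ holds exactly when $y<-M$.

\emph{$\cL_6$.} This fragment is contained in $\cA_5$ and $\cA_7$, so we only need the order $\mathbb G$. Let
\[
h(u,v)=\min\big(-u,\lfloor(v-u-M)/2\rfloor\big),
\]
and let $p$ hold when $h\ge0$. Classify $[u,v]$ by the types of $v-u$ and $h(u,v)$. The function $h$ is monotone under inclusion, and $h(u-n,v+n)=h(u,v)+n$. An interval of length at most $M/2$ has $h$ of type $-\infty$. Conversely, an interval whose $h$ is not of type $-\infty$ has infinite length.

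Consider an interval for which $h$ has type $c$. Its $\Db$-successors of infinite length have exactly the types $c'>c$, together with $c$ itself if $c=\pm\infty$. To realize them, extend both ends by a suitable $n$; for $c'=c=-\infty$, take $n=\lfloor-h/2\rfloor$. If the interval has infinite length, then its $D$-successors of infinite length have exactly the types $c'<c$, together with $c$ if $c=\pm\infty$. To realize them, shrink both ends by a suitable $n$; for $c'=-\infty$, take a subinterval of infinite length at most $M/2$. The finite lengths reached by $D$ and $\Db$ depend only on the type of the length.

Finally, the intervals that end at a given point $v$ meet all the classes. Indeed, $h$ takes the value $z$ at $u=\min(-z,v-M-2z)$, for every finite or positive $z$, and the lengths up to $M/2$ give the remaining classes. This settles $\Ab$, $\Lb$, and $\Ob$ as in the previous case. All units are equivalent, but $\dm Lp$ holds exactly when $y<0$.
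\end{proof}

This completes the proof of Theorem~\ref{th:AL}.

\section{Expressiveness comparison of the fragments}\label{sec:count}

We first complete the picture for finite and discrete orders. The statements on $A$ and $L$ in the next corollary are due to~\cite{JELIA}, and we include their short proof.

\begin{corollary}\label{cor:fin}
Let $\cC$ be a class of discrete orders that contains all the finite ones. Every definability over $\cC$ follows from (\ref{eq:classic}), (\ref{eq:discrete}), and their mirror images. In particular, $O$ is definable in $F$ if and only if $O\in F$ or $\{\Bb,E\}\subseteq F$.
\end{corollary}
\begin{proof}
The inner modalities are covered by Theorem~\ref{th:inner}. Let $F$ lack $A$ and one of $\Bb,E$, and consider the order $0<1<2$. Without $\Bb$, the interval $[0,1]$ has no successors. Without $E$, the interval $[1,2]$ is not a successor of any interval. So $A$ is not definable. If $F$ also lacks $L$, the same argument applies to $[0,1]$ and $[2,3]$ in the order with four points, so $L$ is not definable. The modalities $\Ab$ and $\Lb$ follow by the mirror symmetry.
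\end{proof}

Call a fragment \emph{closed} if it contains every modality that it defines. The expressively different fragments correspond to the closed ones, and their relative expressive power is given by inclusion.

\begin{theorem}\label{th:count}
There are exactly 1248 expressively different non-empty fragments of $\HS$ over the class of finite orders, and the same number over the class of discrete orders. There are exactly 853 over $\N$ and 630 over $\Z$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:inner}, a closed fragment has one of seven intersections with $\{B,E,D\}$, and one of seven with $\{\Bb,\Eb,\Db\}$. Since $A$ defines $L$ and $\Ab$ defines $\Lb$, there are at most $2\cdot2\cdot3\cdot3=36$ choices for the modalities $O,\Ob,A,L,\Ab,\Lb$.

Over finite or discrete orders, Corollary~\ref{cor:fin} imposes only two more conditions. The pair $\Bb,E$ forces $O,A,L$, and the pair $B,\Eb$ forces $\Ob,\Ab,\Lb$. Each divides the number of choices by 6. Of the 49 pairs of intersections, 32 contain neither pair, 16 contain one, and one contains both. This gives $32\cdot36+16\cdot6+1=1249$ closed fragments.

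Over $\Z$ and $\N$, we check the 36 choices against Theorem~\ref{th:inner}, Table~\ref{tab:obs}, and its mirror image. Over $\N$, the conditions on $\Ab$ and $\Lb$ are the mirror images of those for $-\N$. The numbers of closed choices are as follows, written as $\Z/\N$:
\[
\begin{array}{c|ccccccc|c}
 &\emptyset&\Bb&\Eb&\Db&\Bb\,\Db&\Eb\,\Db&\Bb\,\Eb\,\Db&\text{total}\\\hline
\emptyset&28/33&28/30&28/32&28/32&28/30&28/32&28/30&196/219\\
B&24/28&16/16&4/5&16/20&16/16&4/5&4/4&84/94\\
E&24/32&4/5&16/27&16/26&4/5&16/26&4/5&84/126\\
D&24/33&12/15&12/26&16/25&9/15&9/25&9/15&91/154\\
BD&24/28&12/12&4/5&9/15&9/9&3/5&3/3&64/77\\
ED&24/32&4/5&12/26&9/25&3/5&9/25&3/5&64/123\\
BED&24/28&4/4&4/5&9/15&3/3&3/5&1/1&48/61
\end{array}
\]
For example, consider the row $D$ and the column $\Bb$ over $\Z$. Here $L$ is forced and $O$ forces $A$, which leaves 3 choices for $O,A,L$. Also $\Ob$ forces $\Ab$, which leaves 4 choices for $\Ob,\Ab,\Lb$. The entry is thus 12. The sums are 631 and 854. In all cases we subtract one for the empty fragment.
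\end{proof}

\section{Conclusions and future work}\label{sec:concl}

We have determined all the definabilities between the modalities of $\HS$ over finite orders, discrete orders, $\N$, and $\Z$. The eight inner modalities behave in the same way over all large classes, so the differences between such classes come entirely from $A$, $L$, and their inverses. For these four, each end of a discrete time line removes some definabilities: by Table~\ref{tab:obs}, all those that hold over $\N$ also hold over $\Z$, but not conversely.

Theorem~\ref{th:inner} reduces the classification over any other infinite order to the same four modalities. Ordinals above $\omega$ are a natural next case. Our results concern the strict semantics with unrestricted labellings. It remains to be seen how they change when point intervals are allowed, or when the label of an interval is determined by the labels of its points, as is usual in model checking.

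\end{document}
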